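\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfi}{{\boldsymbol{i}}}
\newcommand{\bfj}{{\boldsymbol{j}}}
\newcommand{\bff}{{\boldsymbol{F}}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\br}{\mathbb{R}}

\begin{document}

\title[The spectral exponent from a single branch]{The Spectral Exponent of $V$-variable Sierpinski Gaskets from a Single Branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freiberg, Hambly and Hutchinson proved that the spectral exponent of a random $V$-variable Sierpinski gasket, with a measure given by general weights, is the zero of a pressure function. We give a short proof. After normalisation, the bracketing inequalities compare the eigenvalue counting function with an average over subfractals, so each bound can be read off along one branch of the construction tree. The theorem then follows from the strong law of large numbers. The same estimate extends their iterated logarithm bounds from the flat measure to all weights.
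\end{abstract}

\maketitle

\section{Introduction}

On a finitely ramified self-similar set, the number of eigenvalues of the Laplacian below $\lambda$ grows like a power of $\lambda$. Kigami and Lapidus \cite{KL} found the exponent by cutting the set into scaled copies of itself and comparing boundary conditions. The corresponding question for random gaskets was answered in \cite{BH} for scale irregular gaskets, where all pieces of a given generation are subdivided alike, and in \cite{Ham} for random recursive gaskets, where they are subdivided independently.

Between these lie the $V$-variable fractals of Barnsley, Hutchinson and Stenflo \cite{BHS}, which have at most $V$ different shapes in each generation. Freiberg, Hambly and Hutchinson \cite{FHH} constructed Laplacians on $V$-variable gaskets and showed that the spectral exponent is almost surely the zero of a pressure function. Minorics \cite{Min} adapted their method to $V$-variable Cantor measures. We know of no other proof, and the purpose of this paper is to give a simpler one.

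\subsection*{Model problem}

The idea can be seen for a single iterated function system (IFS) on a simplex in $\br^d$. Let $t_i$ be the time scale factors, let $\sum_i t_i^s=1$, and let $\cn$ be the Dirichlet counting function. Bracketing gives $\cn(x)\geq\sum_i\cn(t_ix)$. In terms of $L(x)=\cn(x)/x^s$ this reads
\[
L(x)\geq\sum_i t_i^s\,L(t_ix).
\]
The right side is an average, so $L(t_ix)\leq L(x)$ for some $i$. Replace $x$ by $t_ix$ and repeat, stopping just before $x$ falls below the first eigenvalue. At that point $x$ is of order one and $\cn(x)\geq1$, so $L$ is bounded below. The function $\cn+d+1$ satisfies the opposite inequality and gives the upper bound in the same way.

A $V$-variable tree has infinitely many \emph{necks}, levels at which all subtrees agree, and the argument can be run from one neck to the next. The numbers $t_i^s$ then have a random sum at each step. The logarithm of the product of these sums is a random walk, and the pressure equation says that it has no drift.

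\subsection*{Results}

Proposition~\ref{descent} carries out this argument for an arbitrary tree with necks. It gives the main theorem of \cite{FHH} (Theorem~4.14 there; we use the numbering of the February 2015 arXiv version). This is Theorem~\ref{main} below: for all $V$ and all weights, almost surely,
\[
\lim_{\lambda\to\infty}\frac{\log\cn(\lambda)}{\log\lambda}=\frac{\beta_0}{2},
\qquad\text{where}\quad E_V\log\sum_{|\bfi|=n(1)}t_{\bfi}^{\beta_0/2}=0 .
\]
Here $n(1)$ is the first neck and $t_{\bfi}$ is the product of the resistance and mass factors of the cell $\bfi$. The same proposition gives iterated logarithm bounds for all weights (Theorem~\ref{lil}). These were proved for the flat measure in \cite[Theorem~4.19]{FHH}, and bounds of this kind for random homogeneous Cantor measures are due to Arzt \cite{Arz}. We also recover the formula for the spectral dimension. The heat kernel estimates of \cite{FHH} are not considered.

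The proof in \cite{FHH} stops all branches simultaneously, at cut sets on which the $t_{\bfi}$ are comparable. It controls these cuts by Borel--Cantelli estimates and counts their elements with an auxiliary family of measures. To pass from that count to $\cn$ it uses a linear bound obtained from the Green function and Mercer's theorem, and a tail estimate for the first eigenvalue. None of these steps is needed here, and the case $V=1$ needs no separate treatment. Apart from the construction of the model, the proof uses the min-max principle, one test function and the strong law of large numbers.

Several ingredients are not new. The bracketing inequality goes back to \cite{KL}, and the chaining argument in Lemma~\ref{osc} is standard \cite{Kig}. The decomposition at necks is due to Scealy \cite{Sce} and is basic to \cite{FHH}, where a test function similar to ours appears in Lemma~4.3. Comparing a recursion with its exact power solution is familiar from divide-and-conquer recurrences, as in Leighton's inductive proof of the Akra--Bazzi theorem \cite{Lei}. Our contribution is to use such a comparison, along one branch, in place of the analysis of cut sets.

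\medskip
Section~2 describes the trees and Section~3 the Dirichlet form and the measures. The main theorem is proved in Section~4. Section~5, on which nothing earlier depends, treats the spectral dimension.

\section{Geometry of $V$-Variable Gaskets}

\subsection{Overview}
We recall the model of \cite{FHH}, keeping only the hypotheses that we use. The necks divide a random tree into independent, identically distributed (i.i.d.) blocks.

\subsection{Trees and Gaskets}
Let $V_0$ be the vertex set of a regular simplex in $\br^d$, $d\geq2$, and put $b=\#V_0=d+1$. Let $\bff$ be a family, possibly uncountable, of IFSs $F=(\psi^F_1,\dots,\psi^F_{N^F})$ with $2\leq N^F\leq N_{\sup}<\infty$. The maps are uniformly contracting similitudes which send a common bounded set into itself. In each $F$, every point of $V_0$ is fixed by one of the maps.

A \emph{tree} $T$ has a label $F\in\bff$ at each node. Such a node has $N^F$ children, and the edge to the $i$th child carries the map $\psi_i^F$. For a node $\bfi$ we write $|\bfi|$ for its level, $\bfi|l$ for its ancestor at level $l$, $T_{\bfi}$ for the subtree rooted at $\bfi$, and $\psi_{\bfi}$ for the composition of the maps from the root to $\bfi$. An infinite branch $\xi\in\partial T$ is an \emph{address} of the point $\pi(\xi)=\lim_n\psi_{\xi|n}(p)$, which does not depend on $p$. The gasket is the compact set $K=K(T)=\pi(\partial T)$. Its \emph{complexes}, \emph{cells} and vertex sets are
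\[
K_{\bfi}=\psi_{\bfi}(K(T_{\bfi})),\qquad \Delta_{\bfi}=\psi_{\bfi}(V_0),\qquad V_n=\bigcup_{|\bfi|=n}\Delta_{\bfi}.
\]
The sets $V_n$ increase, and their union $V_*$ is dense in $K$.

\begin{asm}\label{geom}
For every tree:
\begin{enumerate}
\item $V_1$ is connected, two points being adjacent if they lie in a common level one cell;
\item $K_i\cap K_j\subset\Delta_i\cap\Delta_j$ for distinct level one nodes $i,j$.
\end{enumerate}
\end{asm}

These are the connectivity and nesting axioms for affine nested fractals. The second is stated for arbitrary trees, which is how it is applied in \cite[Section~2]{FHH}. It is immediate when the images of the solid simplex lie in that simplex and meet only at vertices, as for the usual gaskets. We do not need the symmetry axiom or the open set condition.

Nesting passes to all levels: for $|\bfi|=n$,
\begin{equation}\label{nest}
K_{\bfi}\cap V_n=\Delta_{\bfi},\quad\text{and $K_{\bfi}$ meets other level $n$ complexes only in $V_n$.}
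\end{equation}
For the second claim apply (2) at the node where the two branches separate. For the first, let $i=\bfi|1$. By (2), $K_i\cap V_n\subset\psi_i(V_{n-1}(T_i))$, and the claim follows by induction on $n$.

\subsection{Random Trees and Necks}
Fix an integer $V\geq1$ and a probability measure $P$ on $\bff$. All data attached to $F$ are assumed measurable in $F$. A random \emph{environment} gives each \emph{type} $v\in\{1,\dots,V\}$ an IFS $F_v$ and a list of types $\tau_{v,i}$, $1\leq i\leq N^{F_v}$. The $F_v$ are independent with law $P$, and given these the $\tau_{v,i}$ are independent and uniform.

Give the root a uniform type and take, independently, an i.i.d.\ sequence of environments. The $n$th environment labels each level $n-1$ node of type $v$ by $F_v$, and gives its $i$th child the type $\tau_{v,i}$. The result is the \emph{random $V$-variable tree}. We write $P_V$ and $E_V$ for the corresponding probability and expectation.

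The level $n$ is a \emph{neck} if all the $\tau_{v,i}$ in the $n$th environment are equal. This has probability at least $V^{-VN_{\sup}}$. So there are almost surely infinitely many necks $n(1)<n(2)<\cdots$, and with $n(0)=0$ the gaps
\[
g_k=n(k)-n(k-1)
\]
are geometric random variables. From now on we consider only trees with infinitely many necks.

All subtrees rooted at level $n(k)$ are equal to one tree, which we call $T^k$. The $k$th \emph{block} $B_k$ consists of the first $g_k$ generations of edges of $T^{k-1}$, together with the IFSs that produce them. Let $I_k$ be its set of leaves. Then level $n(k)$ of $T$ is $I_1\times\dots\times I_k$, and $\partial T=\prod_{k\geq1}I_k$.

\begin{lem}\label{iid}
The blocks $B_1,B_2,\dots$ are i.i.d.
\end{lem}

\begin{proof}
Cutting the sequence of environments after each neck gives i.i.d.\ strings. Write the $k$th string as $(S_k,\theta_k)$, where $\theta_k$ is the common type assigned by its last environment and $S_k$ is the remaining information. By symmetry $\theta_k$ is uniform and independent of $S_k$. If $\theta_0$ is the type of the root, the pairs $(\theta_{k-1},S_k)$ are therefore i.i.d., and $B_k$ is a fixed function of the $k$th pair.
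\end{proof}

\section{Analysis on $V$-Variable Gaskets}

\subsection{Overview}
We define the energy and the measure, prove an oscillation bound, and record how both objects scale from one neck to the next.

\subsection{The Dirichlet Form}
Each $F$ comes with resistance factors $r_i^F$ satisfying $0<r_{\inf}\leq r_i^F\leq r_{\sup}<1$. Let $r_{\bfi}$ be their product along the branch to $\bfi$, and put
\[
\ce_0(u)=\sum_{\{x,y\}\subset V_0}(u(x)-u(y))^2,\qquad
\ce_n(u)=\sum_{|\bfi|=n}r_{\bfi}^{-1}\,\ce_0(u\circ\psi_{\bfi}).
\]
As in \cite{FHH}, the factors are assumed to form a harmonic structure: whichever $F$ labels the root, $\ce_0(f)=\min\{\ce_1(u):u|_{V_0}=f\}$. By \eqref{nest} we can minimise in each cell separately. Hence $\ce_n(u)$ is nondecreasing in $n$, and each function on $V_n$ has a \emph{harmonic extension} $u$ to $V_*$ with $\ce_m(u)=\ce_n(u)$ for all $m\geq n$. Define
\[
\ce(u)=\lim_n\ce_n(u),\quad \cf=\{u:V_*\to\br\mid\ce(u)<\infty\},\quad \cf_D=\{u\in\cf:u|_{V_0}=0\}.
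\]

\begin{lem}\label{osc}
Every $u\in\cf$ extends continuously to $K$, and sets of bounded energy are equicontinuous. With $C_0=4N_{\sup}^2(1-\sqrt{r_{\sup}})^{-2}$,
\begin{equation}\label{eqosc}
|u(x)-u(y)|^2\leq C_0\,r_{\bfi}\,\ce(u)\qquad\text{for } x,y\in K_{\bfi}.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in K_{\bfi}\cap V_*$. By \eqref{nest}, $x\in\Delta_{\bfj}$ for some strict descendant $\bfj$ of $\bfi$. Choose $x_l\in\Delta_{\bfj|l}$ for $|\bfi|\leq l\leq|\bfj|$, starting at a fixed vertex of $\Delta_{\bfi}$ and ending at $x$. By connectivity we can go from $x_{l-1}$ to $x_l$ in at most $N_{\sup}$ steps, each within a level $l$ cell descended from $\bfi$. Such a step changes $u$ by at most $(r_{\bfi}\,r_{\sup}^{l-|\bfi|}\ce(u))^{1/2}$. Summing over $l$ gives \eqref{eqosc} on $V_*$.

For any $x\in K$, the level $n$ complexes containing $x$ cover a neighbourhood of $x$, and if there are several then $x$ is a vertex of each. So $u$ oscillates by at most $2(C_0r_{\sup}^n\ce(u))^{1/2}$ on that neighbourhood. The remaining assertions follow.
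\end{proof}

\subsection{Weights and Measures}
Each $F$ also comes with weights $w_i^F$ satisfying $0<w_{\inf}\leq w_i^F\leq w_{\sup}<\infty$. For $\bfa\in I_k$, let $\psi_{\bfa}$, $r_{\bfa}$ and $w_{\bfa}$ be the composition and the products along the branch to $\bfa$ within $B_k$. Put
\[
\mu_{\bfa}=\frac{w_{\bfa}}{\sum_{\bfa'\in I_k}w_{\bfa'}},\qquad t_{\bfa}=r_{\bfa}\mu_{\bfa},\qquad
\eta=\frac{r_{\inf}\,w_{\inf}}{N_{\sup}\,w_{\sup}}<1.
\]
Since $\#I_k\leq N_{\sup}^{g_k}$, we have
\begin{equation}\label{tbd}
\eta^{g_k}\leq t_{\bfa}\leq r_{\sup}^{g_k}\qquad\text{for }\bfa\in I_k.
\end{equation}

Let $\mu$ be the image under $\pi$ of the product of the probability vectors $(\mu_{\bfa})_{\bfa\in I_k}$. The branches through a node $\bfi$ of level $n(k)$ have total mass $\mu_{\bfi}=w_{\bfi}/\sum_{|\bfj|=n(k)}w_{\bfj}$, so this is the measure of \cite[Definition~3.4]{FHH}. It has full support. We write $\|\cdot\|$ for the norm of $L^2(K,\mu)$.

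An index $k$ marks an object built from $T^k$ instead of $T$, as in $K^k$, $\ce^k$, $\cf_D^k$ and $\|\cdot\|_k$. The definition of the energy and the product structure of the measure give, for $u\in\cf^{k-1}$,
\begin{equation}\label{scale}
\ce^{k-1}(u)=\sum_{\bfa\in I_k}r_{\bfa}^{-1}\,\ce^k(u\circ\psi_{\bfa}),\qquad
\|u\|_{k-1}^2=\sum_{\bfa\in I_k}\mu_{\bfa}\,\|u\circ\psi_{\bfa}\|_k^2 .
\end{equation}

\section{Eigenvalue Counting Function}

\subsection{Overview}
Lemma~\ref{bracket} relates the counting functions at consecutive necks, and Lemma~\ref{first} locates the point at which each becomes nonzero. Proposition~\ref{descent} combines the two. Probability enters only in Section~\ref{secexp}.

\subsection{Preliminaries}
A Dirichlet eigenvalue is a number $\lambda$ for which some nonzero $u\in\cf_D$ satisfies $\ce(u,v)=\lambda\int uv\,d\mu$ for all $v\in\cf_D$. The energy is lower semicontinuous under pointwise convergence. So by Lemma~\ref{osc} and the Arzel\`a--Ascoli theorem, $(\cf_D,\ce)$ is a Hilbert space compactly embedded in $L^2(K,\mu)$, and the spectrum is discrete. Let $\lambda_1$ be the smallest eigenvalue and $\cn(\lambda)$ the number of eigenvalues at most $\lambda$, with multiplicity. For $T^k$ we write $\lambda_1^k$ and $\cn_k$.

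By the min-max principle, $\cn(\lambda)$ is the largest dimension of a subspace of $\cf_D$ on which $\ce(u)\leq\lambda\|u\|^2$. Consequently, \emph{restricting the form to a closed subspace of codimension $c$ lowers the counting function by an amount between $0$ and $c$}. For example, the Neumann counting function, defined with $\cf$ in place of $\cf_D$, lies between $\cn$ and $\cn+b$. The theorems below therefore hold for it as well.

\subsection{Bracketing and the First Eigenvalue}

\begin{lem}\label{bracket}
For $k\geq1$ and $x>0$,
\[
\cn_{k-1}(x)\geq\sum_{\bfa\in I_k}\cn_k(t_{\bfa}x),\qquad
\cn_{k-1}(x)+b\leq\sum_{\bfa\in I_k}\big(\cn_k(t_{\bfa}x)+b\big).
\]
\end{lem}

\begin{proof}
The functions in $\cf_D^{k-1}$ that vanish on all the cells $\psi_{\bfa}(V_0)$, $\bfa\in I_k$, form a closed subspace of codimension at most $b\,\#I_k-b$. By \eqref{nest}, the map $u\mapsto(u\circ\psi_{\bfa})_{\bfa}$ identifies it with $\bigoplus_{\bfa\in I_k}\cf_D^k$. By \eqref{scale}, this sum is orthogonal for both the energy and the $L^2$ norm, and the eigenvalues of the summand $\bfa$ are those of $K^k$ divided by $t_{\bfa}$. So the subspace has counting function $\sum_{\bfa}\cn_k(t_{\bfa}x)$, and both inequalities follow.
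\end{proof}

Put $C_1=dN_{\sup}/r_{\inf}$, and fix an integer $q\geq1$ with $C_0C_1r_{\sup}^q\leq1/4$.

\begin{lem}\label{first}
For all $k\geq0$,
\[
C_0^{-1}\leq\lambda_1^k\leq4C_1\,\eta^{-(g_{k+1}+\dots+g_{k+q})}.
\]
\end{lem}

\begin{proof}
It suffices to take $k=0$. For $u\in\cf_D$, \eqref{eqosc} gives $\|u\|^2\leq\sup u^2\leq C_0\ce(u)$, which is the lower bound.

A level one cell is smaller than $V_0$, so there is a point $p\in V_1\setminus V_0$. Let $u\in\cf_D$ be the harmonic extension of the indicator function of $p$ on $V_1$. Then $\ce(u)\leq C_1$. Choose a complex $K_{\bfi}\ni p$ of level $n(q)\geq q$. By \eqref{eqosc} and the choice of $q$, we have $u\geq1/2$ on $K_{\bfi}$. Hence $\|u\|^2\geq\mu_{\bfi}/4\geq\eta^{n(q)}/4$, and $\lambda_1\leq\ce(u)/\|u\|^2$ gives the upper bound.
\end{proof}

\subsection{Following One Branch}
Fix $s>0$ and define
\[
z_k=\sum_{\bfa\in I_k}t_{\bfa}^s,\qquad Z_0=1,\qquad Z_k=z_1\cdots z_k.
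\]

\begin{propn}\label{descent}
There is a constant $C$, independent of the tree, such that whenever $\lambda\geq\lambda_1$ and the integer $m$ satisfies $r_{\sup}^m\lambda<C_0^{-1}$,
\begin{equation}\label{key}
\left|\log\frac{\cn(\lambda)}{\lambda^s}\right|\leq\max_{k\leq m}|\log Z_k|+C\max_{k\leq m+q}g_k .
\end{equation}
\end{propn}

\begin{proof}
Write $G=\max_{k\leq m+q}g_k$, and set
\[
L_k(x)=\frac{Z_k\,\cn_k(x)}{x^s},\qquad U_k(x)=\frac{Z_k\,(\cn_k(x)+b)}{x^s}.
\]
Multiplying Lemma~\ref{bracket} by $Z_{k-1}/x^s$ gives
\[
L_{k-1}(x)\geq\sum_{\bfa\in I_k}\frac{t_{\bfa}^s}{z_k}\,L_k(t_{\bfa}x),\qquad
U_{k-1}(x)\leq\sum_{\bfa\in I_k}\frac{t_{\bfa}^s}{z_k}\,U_k(t_{\bfa}x).
\]
Both right sides are averages. Starting from $x_0=\lambda$, we can therefore choose $\bfa_k\in I_k$ successively so that, with $x_k=t_{\bfa_k}x_{k-1}$, the sequence $L_k(x_k)$ is nonincreasing. A second choice of branch makes $U_k(x_k)$ nondecreasing.

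On either branch, stop at the first $k$ for which $x_k<\lambda_1^k$. We have $k\geq1$ since $\lambda\geq\lambda_1$, and $k\leq m$ since $x_m\leq r_{\sup}^m\lambda<C_0^{-1}\leq\lambda_1^m$. At this time $\cn_{k-1}(x_{k-1})\geq1$ and $\cn_k(x_k)=0$. Moreover, by \eqref{tbd} and Lemma~\ref{first},
\[
x_{k-1}\leq\eta^{-G}\lambda_1^k\leq4C_1\eta^{-(q+1)G},\qquad
x_k\geq\eta^{G}\lambda_1^{k-1}\geq\eta^G/C_0 .
\]
Thus the first branch gives
\[
\frac{\cn(\lambda)}{\lambda^s}=L_0(x_0)\geq L_{k-1}(x_{k-1})\geq Z_{k-1}\big(4C_1\eta^{-(q+1)G}\big)^{-s},
\]
and the second, with its own value of $k$, gives
\[
\frac{\cn(\lambda)}{\lambda^s}\leq U_0(x_0)\leq U_k(x_k)\leq b\,Z_k\big(C_0\eta^{-G}\big)^{s}.
\]
Take logarithms and use $G\geq1$.
\end{proof}

\subsection{Spectral Exponent}\label{secexp}
The \emph{pressure function} is
\[
\gamma(\beta)=E_V\log\sum_{\bfa\in I_1}t_{\bfa}^{\beta/2},
\]
where $I_1$ is the set of nodes of level $n(1)$. By \eqref{tbd}, the logarithm is bounded in absolute value by a constant multiple of $g_1$, so it has finite mean and variance. Also by \eqref{tbd}, the difference quotients of $\gamma$ lie between the negative numbers $\frac12(\log\eta)E_Vg_1$ and $\frac12(\log r_{\sup})E_Vg_1$. Since $\gamma(0)>0$, the function $\gamma$ has a unique zero $\beta_0$, and $\beta_0>0$.

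\begin{thm}\label{main}
The spectral exponent $d_s(\mu)$ exists and equals $\beta_0$. That is,
\[
\frac{d_s(\mu)}{2}:=\lim_{\lambda\to\infty}\frac{\log\cn(\lambda)}{\log\lambda}=\frac{\beta_0}{2}\qquad P_V\text{-a.s.}
\]
\end{thm}

\begin{proof}
Take $s=\beta_0/2$. By Lemma~\ref{iid}, $\log Z_k$ is a sum of $k$ i.i.d.\ variables with mean $\gamma(\beta_0)=0$. The strong law of large numbers gives $\log Z_k=o(k)$ almost surely, and applied to $n(k)$ it gives $g_k=o(k)$. So the right side of \eqref{key} is $o(m)$. The least admissible $m$ is asymptotic to $\log\lambda/\log(1/r_{\sup})$, and therefore $\log\cn(\lambda)=s\log\lambda+o(\log\lambda)$.
\end{proof}

Using the law of the iterated logarithm instead gives an error term. Let $\sigma^2$ be the variance of $\log z_1$ at $s=\beta_0/2$, and put $\phi(\lambda)=\exp\sqrt{\log\lambda\,\log\log\log\lambda}$.

\begin{thm}\label{lil}
Let $c>\sigma\sqrt{2/\log(1/r_{\sup})}$. Then $P_V$-a.s., for all sufficiently large $\lambda$,
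\[
\phi(\lambda)^{-c}\leq\frac{\cn(\lambda)}{\lambda^{\beta_0/2}}\leq\phi(\lambda)^{c}.
\]
\end{thm}

\begin{proof}
The Hartman--Wintner theorem \cite{HW} says that the partial sums $S_k$ of i.i.d.\ variables with mean zero and finite variance $\sigma^2$ satisfy $\limsup_k|S_k|/\sqrt{2k\log\log k}=\sigma$ almost surely. Apply it to $\log Z_k$. The strong law for the variables $g_k^2$ gives $g_k=o(\sqrt k)$. So the right side of \eqref{key} is at most $(\sigma+o(1))\sqrt{2m\log\log m}$, and we choose $m$ as before.
\end{proof}

\section{Spectral Dimension}

\subsection{Overview}
For completeness we identify the largest spectral exponent and express it through the Hausdorff dimension in the resistance metric. The statements are those of \cite[Theorems~3.11, 4.16 and~4.18]{FHH}, and the use of H\"older's inequality is taken from there.

\subsection{The Flat Measure}
The argument given for $\gamma$ shows that there is a unique $\alpha>0$ with
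\[
E_V\log\sum_{\bfa\in I_1}r_{\bfa}^{\alpha}=0.
\]
The \emph{flat measure} $\nu$ is the measure with weights $w_i^F=(r_i^F)^\alpha$, and the \emph{spectral dimension} is $d_s(\nu)$.

\begin{thm}
For all weights, $d_s(\mu)/2\leq\alpha/(\alpha+1)$. Equality holds if and only if $\mu=\nu$ almost surely.
\end{thm}

\begin{proof}
Let $s=\alpha/(\alpha+1)$, so that $\alpha(1-s)=s$. By H\"older's inequality,
\[
\sum_{\bfa\in I_1}t_{\bfa}^s=\sum_{\bfa\in I_1}(r_{\bfa}^\alpha)^{1-s}\mu_{\bfa}^s\leq\Big(\sum_{\bfa\in I_1}r_{\bfa}^\alpha\Big)^{1-s},
\]
with equality exactly when $\mu_{\bfa}=\nu_{\bfa}$ for all $\bfa\in I_1$. Hence $\gamma(2s)\leq0$, that is $\beta_0\leq2s$, with equality for the flat weights. Conversely, equality forces $\mu_{\bfa}=\nu_{\bfa}$ almost surely in the first block, and so in every block.
\end{proof}

\subsection{The Resistance Metric}
The effective resistance
\[
R(x,y)=\sup\big\{|u(x)-u(y)|^2/\ce(u):u\in\cf,\ \ce(u)>0\big\}
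\]
is a metric on $K$, see \cite[Section~2.3]{Kig}.

\begin{thm}
The Hausdorff dimension $d_f^r$ of $(K,R)$ is $P_V$-a.s.\ equal to $\alpha$. Hence $d_s(\nu)/2=d_f^r/(d_f^r+1)$.
\end{thm}

\begin{proof}
By the strong law, $Y_k:=\sum_{|\bfi|=n(k)}r_{\bfi}^\alpha=e^{o(k)}$. By \eqref{eqosc}, $K_{\bfi}$ has diameter at most $C_0r_{\bfi}$. For $\epsilon>0$ we have $\sum_{|\bfi|=n(k)}r_{\bfi}^{\alpha+\epsilon}\leq r_{\sup}^{k\epsilon}Y_k\to0$, and so $d_f^r\leq\alpha$.

For the lower bound, given the tree, choose the $\bfa_k\in I_k$ independently with probabilities $\nu_{\bfa}$. Put $x=\pi(\bfa_1\bfa_2\cdots)$, $\bfi(k)=\bfa_1\cdots\bfa_k$ and $\delta_k=r_{\bfi(k)}/(4C_1)$. The pairs $(B_k,\bfa_k)$ are i.i.d., so $k^{-1}\log\delta_k$ converges almost surely to a negative constant.

The proof of Lemma~\ref{first} gives $u_k\in\cf_D^k$, of energy at most $C_1$, with $u_k\geq1/2$ on the complex of some node in $I_{k+1}\times\dots\times I_{k+q}$. Make the choices in that proof by a fixed rule depending only on $B_{k+1},\dots,B_{k+q}$, and call $k$ \emph{good} if this node is $\bfa_{k+1}\cdots\bfa_{k+q}$. Multiples of $q$ are good independently, with the same positive probability. So the ratio of consecutive good indices tends to $1$ almost surely.

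For good $k$, extend $u_k\circ\psi_{\bfi(k)}^{-1}$ by zero to $K$. This function has energy at most $C_1/r_{\bfi(k)}$, is at least $1/2$ at $x$, and vanishes on the other complexes of level $n(k)$. Thus every address of every point of the open resistance ball $B(x,\delta_k)$ begins with $\bfi(k)$, and
\[
\nu(B(x,\delta_k))\leq r_{\bfi(k)}^\alpha/Y_k=\delta_k^{\alpha+o(1)}.
\]
Interpolating between consecutive good indices and using Fubini's theorem, we find that almost surely $\liminf_{\delta\to0}\log\nu(B(x,\delta))/\log\delta\geq\alpha$ for $\nu$-almost every $x$. The mass distribution principle gives $d_f^r\geq\alpha$.
\end{proof}

\end{document}
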